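\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large \textbf{Linear degeneracy of integrable multidimensional
systems of hydrodynamic type}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{abstract}
We settle the conjecture of Ferapontov, Khusnutdinova and Klein that a
quasilinear system in four or more independent variables must be linearly
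degenerate if it has an irreducible dispersion relation and is integrable
by the method of hydrodynamic reductions. We count only the independent
variables that enter the dispersion relation. In five or more variables
the conjecture is true for any number $N$ of components. In four variables
it is true for $N\le 3$ and false for every $N\ge 4$, and the exceptions
are exactly the systems with a contact Lax pair. The proof resembles in
outline Mokhov's classification of nonsingular multidimensional
Dubrovin--Novikov brackets: we pass to compatible one-dimensional
structures in diagonal form and study the relation that remains.
\end{abstract}

\section{Introduction}

This paper settles a conjecture of E.V.Ferapontov, K.R.Khusnutdinova and
C.Klein \cite{FKK} on {\it multidimensional systems of hydrodynamic type}
\begin{equation}
\sum_{\alpha=1}^n A^{\alpha}(u)\,\frac{\pa u}{\pa x^{\alpha}}=0.
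\label{sys}
\end{equation}
Here $u=(u^1,\dots,u^N)$, $N\ge 2$, the $A^{\alpha}(u)$ are $N\times N$
matrices, and time is one of the $n$ independent variables. Put
$$
A(u,\xi)=\sum_{\alpha}A^{\alpha}(u)\xi_{\alpha},\qquad
P(u,\xi)=\det A(u,\xi).
$$
The equation $P=0$ is the {\it dispersion relation}. Throughout the paper
it is assumed {\it irreducible}, i.e., for generic $u$ the polynomial
$P(u,\cdot)$ is irreducible over $\C$.

The standard test of integrability for such systems is the method of
hydrodynamic reductions. It grew out of the work of S.P.Tsarev \cite{Ts}
and of J.Gibbons and S.P.Tsarev \cite{GT}, and was formulated by
Ferapontov and Khusnutdinova in \cite{FK1}, \cite{FK2}. The test requires
that the system decouple, in as many ways as possible, into commuting
one-dimensional systems in Riemann invariants.

A system is {\it linearly degenerate} if, in its generic one-dimensional
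travelling wave reductions, each characteristic speed is constant along
its own eigenvector. For $n=3$ many integrable systems are not linearly
degenerate, the dispersionless KP equation among them. For $n\ge4$ the
classical examples, such as the heavenly equations, are linearly
degenerate. This led to the following conjecture.

\medskip
\noindent{\bf Conjecture} \cite{FKK}. {\it For $n\ge4$ every integrable
system {\rm(\ref{sys})} with an irreducible dispersion relation is
linearly degenerate.}
\medskip

An idle variable can be added to any system with $n=3$, so one has to say
which variables count. The {\it effective dimension} of (\ref{sys}) is the
least number of linear forms in $\xi$, with constant coefficients, in
terms of which all the polynomials $P(u,\cdot)$ can be written.
Equivalently, it is the dimension of the space spanned by all the ray
directions of the system. We read the conjecture as a statement about
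systems of effective dimension $n$ (see also Remark \ref{r1}).

The conjecture was proved in \cite{FKK} for $N=2$. Results of the same
kind were later obtained in four dimensions for pairs of first-order
equations \cite{DFKN} and for equations of Hirota type \cite{FKN}. In all
these cases the characteristic variety is a quadric. To our knowledge, the
conjecture has remained open for every $N\ge3$.

In another direction, A.Sergyeyev \cite{Se} constructed four-dimensional
systems (\ref{sys}) with Lax pairs of a new, contact, type. We do not know
of an earlier study of their hydrodynamic reductions. Their dispersion
surfaces are tangent surfaces of space curves. Characteristic varieties of
this form also occur in $GL(2)$ geometry \cite{FKr}.

We prove that an integrable system which is not linearly degenerate has
effective dimension $3$ or $4$, and that in the second case it has a
contact Lax pair. Conversely, a system with a contact Lax pair and an
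irreducible dispersion relation is always integrable and never linearly
degenerate. Thus the conjecture holds for $n\ge5$ and for $N\le3$, while
Sergyeyev's systems refute it for $n=4$ and each $N\ge4$
(Theorem \ref{main}).

The plan of the proof resembles that of O.I.Mokhov's classification of
nonsingular multidimensional Dubrovin--Novikov brackets \cite{Mo}. Mokhov
regards a multidimensional bracket as a family of compatible
one-dimensional brackets and brings them, pair by pair, to diagonal form.
The one further relation that he needs, a cyclic identity for the
obstruction tensor, then kills the derivative of each eigenvalue in its
own direction. We work with systems, without assuming any
Hamiltonian structure. Commuting flows replace compatible brackets, and
the further relation is the Darboux identity for three Riemann invariants.
We analyse it at its poles, where characteristic covectors collide. For
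$n=3$ such poles are familiar from the theory of systems of
Gibbons--Tsarev type \cite{OS}.

\section{Hydrodynamic reductions and their\\ compatibility relations}

All functions are holomorphic; real-analytic systems are included by
complexification. We work near a generic point $u$ and shrink the domain
when necessary. By analyticity, this affects neither the effective
dimension nor linear degeneracy. The argument $u$ is often omitted.

Let $E=\C^n$ be the space of covectors $\xi$, let $V$ be its dual, and let
$\Sigma_u\subset E$ be the cone $P(u,\xi)=0$. Denote by $\Sigma$ the set
of pairs $(u,\xi)$ with $\xi\in\Sigma_u$. We write $dP_{\xi}\in V$ for the
differential of $P$ with respect to $\xi$, and
$\delta_r=\sum_a r^a\pa/\pa u^a$ for $r\in\C^N$.

A {\it wave} at $u$ is a pair $(\eta,r)$, where $\eta\in\Sigma_u$,
$dP_{\eta}\ne0$, $r\ne0$ and $A(\eta)r=0$. At such a point $A(\eta)$ has
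corank one, and $\adj A(\eta)=r\,l$ for a nonzero row $l$ with
$lA(\eta)=0$. Hence
\begin{equation}
dP_{\eta}(\xi)=lA(\xi)r,\qquad (\delta_sP)(\eta)=l\,(\delta_sA)(\eta)\,r.
\label{adj}
\end{equation}
The speeds $\lambda$ of a travelling wave reduction are the roots of
$P(u,\xi-\lambda\zeta)=0$ with constant $\xi,\zeta$. Differentiating this
equation along the eigenvector, we see that the system is linearly
degenerate if and only if
\begin{equation}
(\delta_rP)(\eta)=0\quad\mbox{for every wave }(\eta,r).
\label{ld}
\end{equation}

\begin{lem}\label{alg}
Fix $u$, and consider the waves $(\eta,r)$ with $\eta$ in a nonempty open
subset of $\Sigma_u$.

{\rm(a)} Their vectors $r$ span $\C^N$, and the corresponding rows $l$
span the dual space.

{\rm(b)} A bilinear form $\Omega(r,\xi)$ vanishing on these waves has the
form $CA(\xi)r$ for some row $C$ independent of $r$ and $\xi$.
\end{lem}

Indeed, let $\omega(\xi)$ be a row of homogeneous polynomials of degree
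$0$ or $1$ such that $\omega(\eta)r=0$ on these waves. Then $\omega\adj A$
vanishes on an open subset of $\Sigma_u$. By irreducibility,
$\omega\adj A=PC$, where $C$ is zero in the first case and constant in the
second. Multiplication by $A$ gives $\omega=CA$. The statement on $l$
follows by transposition. \fin

\begin{Def}
An $m$-component reduction consists of functions $u(R)$ and pairwise
nonproportional covectors $\xi_1(R),\dots,\xi_m(R)$, where
$R=(R^1,\dots,R^m)$, such that each $(\xi_i,\pa_iu)$ is a wave and
\begin{equation}
\pa_j\xi_i\in\Span(\xi_i,\xi_j),\qquad i\ne j,\qquad \pa_i=\pa/\pa R^i.
\label{comm}
\end{equation}
\end{Def}

Condition (\ref{comm}) is the commutativity condition \cite{Ts} for the
diagonal systems $R^i_{x^{\alpha}}=(\xi_{i\alpha}/\xi_{i1})R^i_{x^1}$. Any
common solution $R(x)$ of these systems gives a solution $u(R(x))$ of
(\ref{sys}).

\begin{Def}\label{int} {\rm\cite{FK2}.}
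The system is integrable if, for every $m$, its $m$-component reductions
depend on $(n-2)m$ arbitrary functions of one variable, modulo
reparametrizations of the $R^i$. That is, for an open set of initial
values $(u,\xi_1,\dots,\xi_m)$, the $n-2$ local coordinates of $[\xi_i]$
on the projectivized cone can be prescribed freely along the $R^i$-axis.
\end{Def}

Our necessary conditions use only that three-component reductions pass
through a nonempty open set of initial values. Our sufficient conditions
give the full property.

For a wave $(\eta,r)$ and $\xi\in\Sigma_u$ put
\begin{equation}
b(\xi,\eta)=-\frac{(\delta_rP)(\xi)}{dP_{\xi}(\eta)},
\label{b}
\end{equation}
suppressing $r$ in the notation. This is the unique number for which the
vector $(r,\,b\,\eta)$ is tangent to $\Sigma$ at $(u,\xi)$. For two waves
$(\eta,r)$ and $(\zeta,s)$ consider the following equations for a vector
$y$:
\begin{equation}
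\begin{aligned}
A(\eta)y+(\delta_sA)(\eta)r+b(\eta,\zeta)A(\zeta)r&=0,\\
A(\zeta)y+(\delta_rA)(\zeta)s+b(\zeta,\eta)A(\eta)s&=0.
\end{aligned}
\label{R1}
\end{equation}
By (\ref{adj}) and (\ref{b}), each of them is solvable separately. The
solutions are determined modulo $r$ and modulo $s$, respectively. For a
generic pair of waves $r$ and $s$ are independent by Lemma \ref{alg}, so
there is at most one common solution. Given this solution, define a
derivation $D_{\zeta}$ by
\begin{equation}
D_{\zeta}u=s,\qquad D_{\zeta}\xi=b(\xi,\zeta)\zeta,\qquad
D_{\zeta}\eta=b(\eta,\zeta)\zeta,\qquad D_{\zeta}r=y.
\label{D}
\end{equation}
It preserves the constraints $P(\xi)=0$ and $A(\eta)r=0$.

The next statement is the usual Gibbons--Tsarev criterion, in the form
that we need.

\begin{teo}\label{GTt}
If the system is integrable, then for generic $(\eta,r)$, $(\zeta,s)$ and
$\xi\in\Sigma_u$ the equations {\rm(\ref{R1})} have a common solution and
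\begin{equation}
D_{\zeta}\,b(\xi,\eta)=b(\xi,\zeta)\,b(\zeta,\eta).
\label{R2}
\end{equation}
For $N\ge3$ these two conditions are also sufficient for integrability.
\end{teo}

For fixed $u$ both conditions are rational identities on irreducible
varieties, so it is enough to check them on a nonempty open set. Note also
that $y$ is a rational function of the two waves.

Take a three-component reduction with generic initial values. Then
$\xi_1,\xi_2,\xi_3$ are independent. Write
$\pa_j\xi_i=\alpha_{ij}\xi_i+\beta_{ij}\xi_j$. The $\xi_i$-component of
the equality $\pa_k\pa_j\xi_i=\pa_j\pa_k\xi_i$ gives
$\pa_k\alpha_{ij}=\pa_j\alpha_{ik}$, so we can rescale the $\xi_i$ to make
$\alpha_{ij}=0$. Differentiating $P(u,\xi_i)=0$, we get
$\beta_{ij}=b(\xi_i,\xi_j)$. Differentiating $A(\xi_j)\pa_ju=0$ and
$A(\xi_k)\pa_ku=0$, we get (\ref{R1}) with $y=\pa_j\pa_ku$. The
$\xi_j$-component of the same equality is the Darboux identity
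$\pa_k\beta_{ij}=\beta_{ik}\beta_{kj}$, which is (\ref{R2}).

Conversely, consider the following system for $u$ and $m$ waves
$(\xi_i,r_i)$ in general position:
\begin{equation}
\pa_ju=r_j,\qquad \pa_j\xi_i=b(\xi_i,\xi_j)\xi_j,\qquad
\pa_jr_i=y_{ij}\qquad(i\ne j).
\label{GTs}
\end{equation}
Here $y_{ij}=y_{ji}$ solves (\ref{R1}). Let $D_j$ denote differentiation
by virtue of (\ref{GTs}), and let $i,j,k$ be distinct. We have
$[D_j,D_k]u=0$ by the symmetry of $y_{jk}$, and $[D_j,D_k]\xi_i=0$ by
(\ref{R2}). Applying the commutator to $A(\xi_i)r_i=0$, we find that
$$
[D_j,D_k]r_i=D_jy_{ik}-D_ky_{ij}
$$
is a multiple of $r_i$. The cyclic sum of these three expressions is zero.
For $N\ge3$ the vectors $r_i,r_j,r_k$ are independent by Lemma \ref{alg},
so each expression vanishes.

We now use Darboux's theorem \cite[Livre III, Ch.~I]{Da}. It concerns
systems which prescribe some first derivatives of each unknown as
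functions of the unknowns. Suppose that all the conditions of equality of
mixed derivatives involve only prescribed derivatives and hold
identically. Then each unknown can be given freely on the coordinate
subspace of the variables in which its derivatives are not prescribed, and
these data determine a unique local solution.

The system (\ref{GTs}) is of this kind in local coordinates on the
manifold of waves. Hence the $n$ coordinates of the $i$th wave are
arbitrary on the $R^i$-axis. Two of these functions are absorbed by
rescaling $\xi_i$ and reparametrizing $R^i$, which leaves $n-2$. \fin

\section{The obstruction to three-component\\ reductions}

We call the dispersion relation {\it developable} if the Gauss map
$\xi\mapsto[dP_{\xi}]$ of $\Sigma_u$ has generic rank one. This rank is
never zero, since $\Sigma_u$ is not a hyperplane. For $n=3$ every
irreducible dispersion relation is developable.

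\begin{teo}\label{dev}
An integrable system which is not linearly degenerate has a developable
dispersion relation.
\end{teo}

Take any wave at which (\ref{ld}) fails. After a constant linear change of
coordinates in $E$, the nearby points of $\Sigma_u$ are the multiples of
$$
\xi(p)=(1,p,H(u,p)),\qquad p\in\C^{n-2},
$$
and our wave corresponds to $p=0$. The rank of the Gauss map is the rank
of the Hessian of $H$ in $p$. Choose a holomorphic kernel vector $r(u,p)$.
The tangency condition which defines $b$ gives
$$
b(\xi(p),\xi(q))=\frac1{S(p,q)},\qquad
S(p,q)=\frac{H(q)-H(p)-dH_p(q-p)}{(\delta_{r(q)}H)(p)}.
$$
The last denominator is nonzero at $p=q=0$, because (\ref{ld}) fails
there. Thus $S$ is holomorphic, and for each $u$ it vanishes to second
order on $p=q$. Fix $u$. We have
$$
S(p,q)=Q(q-p)+\mbox{terms of degree at least three},
$$
where the quadratic form $Q$ is a nonzero multiple of the Hessian of $H$
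at $0$.

For $\xi=\lambda\xi(p)$, $\eta=\tilde\lambda\xi(q)$ and $r=w\,r(q)$ we
have $b(\xi,\eta)=\lambda w/(\tilde\lambda S(p,q))$. Take
$(\zeta,s)=(\xi(z),r(z))$. At $\lambda=\tilde\lambda=w=1$ the formulae
(\ref{D}) give
$$
D_{\zeta}\lambda=\frac1{S(p,z)},\qquad
D_{\zeta}\tilde\lambda=\frac1{S(q,z)},\qquad D_{\zeta}w=\gamma(q,z).
$$
The function $\gamma$ is computed from $y$, so it is meromorphic and does
not depend on $p$. On functions of $u,p,q$ the derivation $D_{\zeta}$ acts
as
$$
D=\delta_{r(z)}+\frac{(z-p)\cdot\pa_p}{S(p,z)}
+\frac{(z-q)\cdot\pa_q}{S(q,z)}.
$$
Dividing (\ref{R2}) by $b(\xi,\eta)$, we obtain
\begin{equation}
\frac{DS(p,q)}{S(p,q)}=\frac1{S(p,z)}-\frac1{S(q,z)}+\gamma(q,z)
-\frac{S(p,q)}{S(p,z)S(z,q)}.
\label{log}
\end{equation}

Choose a nonzero germ $h(q,z)$ such that $h$, $h\gamma$ and $h/S(z,q)$ are
holomorphic at the origin. The function
$$
\Phi=S(p,z)S(q,z)\,DS(p,q)
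$$
is holomorphic, and by (\ref{log}) the germ $S(p,q)$ divides $h\Phi$.

Write $Q_{pq}=Q(p-q)$, and so on. The term of $\Phi$ containing
$\delta_{r(z)}$ has order at least six. Also
$$
(z-p)\cdot\pa_pQ_{pq}=Q_{qz}-Q_{pz}-Q_{pq},\qquad
(z-q)\cdot\pa_qQ_{pq}=Q_{pz}-Q_{qz}-Q_{pq}.
$$
Hence $\Phi$ has order at least four, and its quartic part is
$$
\Phi_4=(Q_{pz}-Q_{qz})^2-Q_{pq}(Q_{pz}+Q_{qz}).
$$

Suppose that $Q$ has rank at least two. Then there is a complex vector $v$
with $Q(v)=0$ and $Q(v,\cdot)\ne0$. On the subspace $p=q+v$ we have
$$
Q_{pq}=0,\qquad \Phi_4=4\,Q(v,q-z)^2\not\equiv0.
$$
On the other hand, comparing the lowest homogeneous parts shows that
$Q_{pq}$ divides $h_0(q,z)\Phi_4$, where $h_0\ne0$ is the lowest part of
$h$. So $h_0(q,z)\,Q(v,q-z)^2=0$ for all $q,z$, which is impossible. \fin

\section{Developable dispersion relations and\\ the effective dimension}

Near a generic point of a developable $\Sigma$, the constant rank theorem
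shows that $dP_{\xi}$ is a nonzero multiple of a vector $X(u,\tau)\in V$.
Here $\tau$ is a function of $(u,[\xi])$ with $d\tau\ne0$ on $\Sigma_u$,
and $X,X'$ are independent. The prime denotes $\pa/\pa\tau$, and
$\delta_rX$ is taken at fixed $\tau$. We have
\begin{equation}
\la X,\xi\ra=\la X',\xi\ra=0,\qquad \la X'',\xi\ra\ne0.
\label{rul}
\end{equation}
The first equality is Euler's identity, and the second follows by
differentiating it along $\Sigma_u$. One more differentiation gives
$\la X'',\xi\ra d\tau=-\la X',d\xi\ra\ne0$. In particular, $X,X',X''$ are
independent, and the level sets of $\tau$ are open subsets of the subspaces
$$
\Pi_{\tau}=\{\xi:\ \la X(\tau),\xi\ra=\la X'(\tau),\xi\ra=0\}.
$$

For a wave $(\eta,r)$ in this neighbourhood, with $\tau(\eta)=\sigma$, put
$$
Y(\tau)=\delta_rX(\tau),\qquad e(\tau)=\la X(\tau),\eta\ra.
$$
By (\ref{rul}), $e$ has a zero of order exactly two at $\sigma$. Comparing
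the derivatives of $P=0$ and $\la X,\xi\ra=0$ along $\Sigma$, we find that
\begin{equation}
(\delta_rP)(\eta)\ne0\quad\Longleftrightarrow\quad
\la Y(\sigma),\eta\ra\ne0.
\label{gn}
\end{equation}

\begin{lem}\label{key}
Let the system be integrable and not linearly degenerate. Then for a
generic wave and $\tau\ne\sigma$ close to $\sigma$,
\begin{equation}
(Y/e)'\in\Span(X,X',X'').
\label{Z}
\end{equation}
\end{lem}

In the notation of Section 3, $S(p,q)$ differs from
$\la X(\tau(p)),\xi(q)\ra$ by a nonvanishing factor. Therefore
$S(p,q)=\varepsilon\,\theta^2$, where $\theta=\tau(p)-\tau(q)$ and
$\varepsilon$ does not vanish. The left-hand side of (\ref{log}) is
$D\varepsilon/\varepsilon+2D\theta/\theta$. Neither the right-hand side
nor the coefficients of $D$ have a pole along the hypersurface $\theta=0$.
Hence $D\theta=0$ on this hypersurface.

This means that, for a generic wave $(\eta,r)$, the derivative $\phi$ of
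$\tau$ along the vector $(r,b(\xi,\eta)\eta)$ depends on $\xi$ only
through $\tau$. Differentiating the equalities (\ref{rul}) along this
vector, we get
$$
\la Y,\xi\ra+b\,e=0,\qquad
\la Y',\xi\ra+\phi(\tau)\la X'',\xi\ra+b\,e'=0.
$$
Thus $Y'-(e'/e)Y+\phi X''$ annihilates $\Pi_{\tau}$, and so it lies in
$\Span(X,X')$. \fin

\begin{teo}\label{eff}
Let the system be integrable and not linearly degenerate. Then the linear
span $U\subset V$ of the curve $X(u,\cdot)$ does not depend on $u$. Its
dimension is the effective dimension of the system, and equals $3$ or $4$.
\end{teo}

Let $U_u$ be this span. Near a generic point, $X,X',\dots,X^{(k)}$ is a
basis of $U_u$ for some $k\ge2$. For $w\in U_u^{\perp}\subset E$, the
derivative of $P$ in the direction $w$ has degree less than $N$ and
vanishes on an open subset of $\Sigma_u$, so it is zero. Hence $U_u$ is
the smallest space of linear forms in terms of which $P(u,\cdot)$ can be
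written.

Let us prove that $U_u$ is constant. The obstruction is its derivative,
the tensor $\Theta_r:U_u\to V/U_u$ which is linear in $r\in\C^N$ and is
given by $\Theta_rX(\tau)=\delta_rX(\tau)\bmod U_u$. For a generic wave,
(\ref{Z}) shows that $Y/e$ is constant in $\tau$ modulo $U_u$. Thus
$\Theta_rx=\la x,\eta\ra Z_0$ for all $x\in U_u$, where $Z_0$ does not
depend on $x$.

Take $w\in U_u^{\perp}$ and any independent $x_1,x_2,x_3\in U_u$. The
bilinear forms
$$
\Omega_{ij}(r,\xi)=\la\Theta_rx_i,w\ra\la x_j,\xi\ra
-\la\Theta_rx_j,w\ra\la x_i,\xi\ra
$$
vanish on an open set of waves. By Lemma \ref{alg},
$\Omega_{ij}=C_{ij}A(\xi)r$. They also satisfy the cyclic identity
$$
\la x_1,\xi\ra\Omega_{23}+\la x_2,\xi\ra\Omega_{31}
+\la x_3,\xi\ra\Omega_{12}=0.
$$
Since $A(\xi)$ is generically invertible, the rows $C_{ij}$ satisfy the
same identity. As the $x_i$ are independent, $C_{ij}=0$. Hence
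$\Omega_{ij}=0$ and $\la\Theta_rx_i,w\ra=0$ for all $r$. So $\Theta=0$,
the space $U=U_u$ is constant, and the effective dimension is $k+1$.

Now $Y\in U$, and we can write
$$
Y/e=\sum_{j=0}^k z_jX^{(j)},\qquad X^{(k+1)}=\sum_{j=0}^k a_jX^{(j)}.
$$
The $a_j$ are holomorphic, and the $z_j$ have poles of order at most two
at $\sigma$. The relation (\ref{Z}) says that
\begin{equation}
z_{j-1}=-z_j'-a_jz_k,\qquad 3\le j\le k.
\label{rec}
\end{equation}
If $z_k$ were holomorphic at $\sigma$, then so would be $z_2,\dots,z_k$.
Then $Y(\sigma)$ would lie in $\Span(X(\sigma),X'(\sigma))$ and annihilate
$\eta$, contrary to (\ref{gn}). So $z_k$ has a pole of some order
$\nu\ge1$. By (\ref{rec}), the pole of $z_2$ has order exactly $\nu+k-2$.
Thus $\nu+k-2\le2$, and $k\le3$. \fin

\begin{rem}\label{r1}
{\rm Linear independence of the matrices $A^{\alpha}$ would not be enough
to exclude idle variables. Consider a system
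$u_y=v_x$, $v_y=w_x$, $w_y=u_t+F$ for three scalar fields, where $F$ is a
quasilinear first-order expression in $u$ and $v$. Let the fields depend
on a parameter $z$, and replace $w$ by $w-\varphi_z$, where $\varphi_x=u$,
$\varphi_y=v$. The new system $u_y=v_x$, $v_y+u_z=w_x$, $w_y=u_t+v_z+F$
contains derivatives in $z$, but it has the same polynomial $P$ as
before.}
\end{rem}

\section{Contact Lax pairs}

Let $n=4$, and let $c(u,\tau)\in E$ be a family of germs of curves with
$c,c',c'',c'''$ independent. The dual curve $X(u,\tau)\in V$ is defined, up
to a factor, by the condition that it annihilate $c,c',c''$. This relation
is symmetric: $X,X',X'',X'''$ are independent, $c$ annihilates $X,X',X''$,
and $\Span(c,c')$ is the annihilator $\Pi_{\tau}$ of $X,X'$.

Let $\Lambda_u=\{\lambda c(u,\tau):\lambda\ne0\}$. The condition
$d\psi\in\Lambda_{u(x)}$ is a pair of Hamilton--Jacobi equations for a
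function $\psi(x)$. If $c=(1,p,f,g)$ in coordinates
$(\xi_z,\xi_x,\xi_y,\xi_t)$, it reads
\begin{equation}
\psi_y=\psi_z\,f(u,\psi_x/\psi_z),\qquad
\psi_t=\psi_z\,g(u,\psi_x/\psi_z).
\label{lax}
\end{equation}
These are the Lax pairs of \cite{Se}. Their compatibility condition is
\begin{equation}
f_t-g_y+f_pg_x-g_pf_x+(f-pf_p)g_z-(g-pg_p)f_z=0\quad\mbox{for all }p,
\label{zc}
\end{equation}
where the derivatives in $x,y,z,t$ are taken at fixed $p$. Substituting
$u_{x^{\alpha}}=\xi_{\alpha}r$ in the left-hand side gives the bilinear
form $\det(c,c',\delta_rc,\xi)$. Up to a nonzero factor, this form does
not depend on the scaling or the parametrization of $c$, and equals
\begin{equation}
\Omega_{\tau}(r,\xi)=\la\delta_rX,c\ra\la X',\xi\ra
-\la\delta_rX',c\ra\la X,\xi\ra.
\label{Om}
\end{equation}

\begin{Def}
A system {\rm(\ref{sys})} with $n=4$ has a contact Lax pair if, for some
such family of curves, the forms $\Omega_{\tau}$ span at each $u$ the same
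space as the $N$ components of $A(\xi)r$.
\end{Def}

\begin{teo}\label{nec}
Let an integrable system of effective dimension $4$ be not linearly
degenerate. Then, after a constant linear change of the independent
variables, it contains derivatives in four variables only and has a
contact Lax pair.
\end{teo}

By Theorem \ref{eff}, the curve $X$ spans a constant four-dimensional
space $U$. Let $c$ be the dual curve in $U^*=E/U^{\perp}$, and define
$\Omega_{\tau}$ by (\ref{Om}). On a generic wave, (\ref{Z}) gives
$$
\Omega_{\tau}(r,\eta)=-e^2\la(Y/e)',c\ra=0.
$$
By Lemma \ref{alg}, $\Omega_{\tau}(r,\xi)=C(\tau)A(\xi)r$. In the proof of
Theorem \ref{eff} we saw that $z_3\ne0$. Hence $\la Y,c\ra\not\equiv0$,
and $C(\tau)\ne0$ for generic $\tau$.

For $\xi\in\Pi_{\tau}$ the formula (\ref{Om}) gives $C(\tau)A(\xi)=0$. So
the $C(\tau)$ are left kernel vectors, and by Lemma \ref{alg} they span
the space of all rows. Thus the forms $\Omega_{\tau}$ span the same space
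as the equations. Finally, they vanish for $\xi\in U^{\perp}$, so
$A(\xi)=0$ for such $\xi$. \fin

\begin{teo}\label{suf}
Let a system with $n=4$ and an irreducible dispersion relation have a
contact Lax pair. Then its effective dimension is $4$, and $N\ge4$. It is
integrable and is not linearly degenerate.
\end{teo}

We divide the proof into four steps.

\smallskip
{\it The dispersion surface.} By assumption,
\begin{equation}
\Omega_{\tau}(r,\xi)=C(\tau)A(\xi)r,
\label{CA}
\end{equation}
and $C(\tau)\ne0$ for generic $\tau$. Since $C(\tau)A(\xi)=0$ on
$\Pi_{\tau}$, the planes $\Pi_{\tau}$ lie in $\Sigma_u$. They sweep out an
open subset of $\Sigma_u$, on which the Gauss map is $[X(\tau)]$. So the
dispersion relation is developable, and the effective dimension is $4$.

We have $dP_{c+tc'}=\kappa(\tau,t)X(\tau)$ for a holomorphic function
$\kappa$. The derivatives of $c+tc'$ in $\tau$ and in $t$ coincide at
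$t=0$. Hence $\kappa_{\tau}X+\kappa X'=\kappa_tX$ there, and
$\kappa(\tau,0)=0$. Thus $\Sigma_u$ is singular along the curve $c$. If
$N\le3$, then $P$ vanishes on every chord of this curve. This is
impossible, because the chords of a nonplanar curve fill an open subset of
projective $3$-space. So $N\ge4$.

Let $\Sigma_u^{\circ}$ be the set of smooth points at which the Gauss map
has rank one and its image has $X,X',X'',X'''$ independent. This set is
dense in $\Sigma_u$ and connected, since $\Sigma_u$ is irreducible. Near
each of its points the Gauss map defines $X$, and hence also $c$,
$\Lambda_u$ and $\Omega_{\tau}$. By analytic continuation, (\ref{CA})
holds near every point of $\Sigma_u^{\circ}$, with $C\ne0$ generically.

\smallskip
{\it Failure of linear degeneracy.} Take a generic wave $(\eta,r)$, and
use the notation of Section 4. By (\ref{CA}) and (\ref{adj}), the linear
form $\Omega_{\sigma}(r,\cdot)$ is a nonzero multiple of $X(\sigma)$. By
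(\ref{Om}), this means that at $\tau=\sigma$
$$
\la Y,c\ra=0,\qquad \la Y',c\ra\ne0.
$$
Moreover, $\Omega_{\tau}(r,\eta)=0$, i.e., $\la Y,c\ra e'=\la Y',c\ra e$
for all $\tau$. Since $e$ has a double zero, it follows that
$2\la Y,c\ra'=\la Y',c\ra$ at $\sigma$. Hence
$\la Y,c'\ra=-\frac12\la Y',c\ra\ne0$ at $\sigma$. The covector $\eta$
lies in $\Span(c(\sigma),c'(\sigma))$ and is not proportional to
$c(\sigma)$. Therefore $\la Y(\sigma),\eta\ra\ne0$, and (\ref{ld}) fails
by (\ref{gn}).

\smallskip
{\it The equations {\rm(\ref{R1})}.} Let $\Lambda$ be the manifold of
pairs $(u,\chi)$ with $\chi\in\Lambda_u$, for any one of the germs
constructed above. Let $(\eta,r)$ be a wave with $\eta\notin\Pi_{\tau}$.
The equality $\Omega_{\tau}(r,\eta)=0$ says that
$\delta_rc\in\Pi_{\tau}+\C\eta$. So there is a unique holomorphic function
$\beta(\chi,\eta)$ such that $(r,\beta\eta)$ is tangent to $\Lambda$ at
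$(u,\chi)$.

Take generic waves $(\eta,r)$ and $(\zeta,s)$. Choose holomorphic
solutions $y_1$ and $y_2$ of the first and the second equation (\ref{R1}).
On the manifold of tuples $(u,\eta,r,\zeta,s,\chi)$ define a vector field
$D_{\zeta}$ by
$$
D_{\zeta}u=s,\qquad D_{\zeta}\eta=b(\eta,\zeta)\zeta,\qquad
D_{\zeta}r=y_1,\qquad D_{\zeta}\chi=\beta(\chi,\zeta)\zeta.
$$
Let it act on $(\zeta,s)$ in any way that is independent of $\chi$ and
preserves the constraint $A(\zeta)s=0$. This choice does not enter the
formulae below. Define $D_{\eta}$ symmetrically, with $D_{\eta}s=y_2$. Then
\begin{equation}
[D_{\zeta},D_{\eta}]u=y_1-y_2=:v,\qquad
[D_{\zeta},D_{\eta}]\chi\in L:=\Span(\eta,\zeta).
\label{br}
\end{equation}
This vector is tangent to $\Lambda$, so $\delta_vc\in\Pi_{\tau}+L$.

The plane $L$ is generic. It therefore meets $\Sigma_u$ transversally in
$N$ distinct directions $\eta_1=\eta$, $\eta_2=\zeta$,
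$\eta_3,\dots,\eta_N$, all lying in $\Sigma_u^{\circ}$ and having $C\ne0$.
Let $r_a$ and $l_a$ be the kernel vectors at $\eta_a$, and fix $\xi_*\in L$
with $P(\xi_*)\ne0$. For $a\ne a'$ we have $l_aA(\xi_*)r_{a'}=0$, since
$\xi_*$ is a combination of $\eta_a$ and $\eta_{a'}$. By (\ref{adj}) and
transversality, $l_aA(\xi_*)r_a\ne0$. So the $r_a$ form a basis, and the
rows $l_aA(\xi_*)$ are proportional to the dual basis.

Let $a\ge3$. Apply (\ref{br}) to the germ of $\Lambda$ attached to
$\eta_a$, at $\tau=\tau(\eta_a)$. This is allowed: $L\not\subset\Sigma_u$,
so $\Pi_{\tau}\cap L=\C\eta_a$ contains neither $\eta$ nor $\zeta$. The
space $\Pi_{\tau}+L$ is three-dimensional, so
$\det(c,c',\delta_vc,\xi_*)=0$. By (\ref{CA}), $l_aA(\xi_*)v=0$. Hence
$v\in\Span(r,s)$. Changing $y_1$ by a multiple of $r$ and $y_2$ by a
multiple of $s$, we obtain a common solution of (\ref{R1}).

\smallskip
{\it The identity {\rm(\ref{R2})}.} Now take $y_1=y_2$, so that $v=0$. By
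(\ref{br}), the vector $[D_{\zeta},D_{\eta}]\chi$ lies in
$\Pi_{\tau}\cap L$, which is zero for generic $\tau$. Thus
$[D_{\zeta},D_{\eta}]\chi=0$.

Both vector fields project to the manifold of tuples $(u,\eta,r,\zeta,s)$.
Hence they lift to the bundle of vectors
$\xi\in T_{\chi}\Lambda_u=\Pi_{\tau}$ tangent to the fibres. Lifting
preserves commutators, so $[D_{\zeta},D_{\eta}]\xi=0$. The lifted field
satisfies $D_{\eta}\xi=(d_{\chi}\beta)(\xi)\,\eta$. Since $\xi$ stays in
$\Sigma_u$, the coefficient of $\eta$ here must be $b(\xi,\eta)$. The same
holds for $D_{\zeta}$. Therefore
$$
D_{\zeta}\bigl(b(\xi,\eta)\eta\bigr)=D_{\eta}\bigl(b(\xi,\zeta)\zeta\bigr)
$$
for $\xi$ in an open subset of $\Sigma_u$. The $\eta$-component of this
equality is (\ref{R2}). By Theorem \ref{GTt}, the system is integrable.
\fin

\begin{ex}\label{e1}
{\sl Sergyeyev's polynomial systems.}

{\rm Let $N\ge4$ and $k=N-2$. Following \cite{Se}, take scalar fields
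$u,w,v_0,\dots,v_{k-1}$ and put
$$
f=p^2+wp+u,\qquad g=p^{k+1}+kwp^k+v_{k-1}p^{k-1}+\dots+v_0.
$$
The terms with $p^{k+2}$ in (\ref{zc}) cancel. The remaining coefficients
form a system of $N$ equations for $N$ fields with a contact Lax pair. Let
us check that its dispersion relation is irreducible.

The symbol of (\ref{zc}) is $G\,\delta_rf-F\,\delta_rg$, where
$$
F=\xi_zp^2-2\xi_xp+\xi_y-w\xi_x-u\xi_z,\qquad
G=\xi_t-g_p\xi_x-(g-pg_p)\xi_z.
$$
So the columns of $A(\xi)$ are, up to sign, the coefficients of the
polynomials
$$
G,\quad pG-kp^kF,\quad F,\ pF,\ \dots,\ p^{k-1}F.
$$
Adjoining $p^kF$, whose leading coefficient is $\xi_z$, gives the
Sylvester determinant of $F$ and $G$. Hence
$$
P=\pm\,\xi_z^{\,k}\,G(p_+)G(p_-),
$$
where $p_{\pm}$ are the roots of $F$. As $\xi_z\to0$, one root $p_-$ has a
finite limit, while $p_+\sim2\xi_x/\xi_z$ and $G(p_+)\sim(k-1)\xi_xp_+^k$.
Since $k\ge2$, it follows that $\xi_z$ does not divide $P$ and that
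$G(p_+)\not\equiv G(p_-)$.

As a polynomial in $\xi_t$, $P$ is quadratic with leading coefficient
$\pm\xi_z^k$, so it is primitive. The polynomial $F$ is irreducible over
$\C(\xi_x,\xi_y,\xi_z)$, so the two roots of $P$ are conjugate over this
field. They are also distinct. By Gauss's lemma, $P$ is irreducible, and
Theorem \ref{suf} applies.}
\end{ex}

\begin{ex}
{\sl The reductions of the four-component system.}

{\rm For $N=4$ write $g=p^3+2wp^2+sp+v$. The system is
\begin{equation}
\begin{aligned}
&w_x-s_z+2u_z+2ww_z=0,\\
&2s_x-3u_x-2w_y-2ww_x+2uw_z+2wu_z-v_z=0,\\
&w_t-s_y+2v_x+ws_x-sw_x-4wu_x+us_z-vw_z=0,\\
&u_t-v_y+wv_x-su_x+uv_z-vu_z=0.
\end{aligned}
\label{four}
\end{equation}
Its solutions with $w=0$, $s=3u/2$ and no dependence on $z$ satisfy the
dispersionless KP equation. Here integrability can be seen without
Theorem \ref{suf}.

Take any solution $(W,q_i)$ of the Gibbons--Tsarev system \cite{GT} and
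any commuting flow $\mu_i$:
$$
\pa_jq_i=\frac{\pa_jW}{q_j-q_i},\qquad
\pa_i\pa_jW=\frac{2\,\pa_iW\pa_jW}{(q_j-q_i)^2},\qquad
\pa_j\mu_i=\frac{(\mu_j-\mu_i)\,\pa_jW}{(q_j-q_i)^2}.
$$
Modulo reparametrizations, these depend on $2m$ functions of one variable.
The last equation is also satisfied by $1$, $q_i$ and $q_i^2+W$. For any
two of its solutions $\mu_i,\tilde\mu_i$ the form
$\sum_i\mu_i\tilde\mu_i\,\pa_iW\,dR^i$ is closed. So we can define the
fields by
\begin{gather*}
\pa_iw=-\mu_i\,\pa_iW,\qquad \pa_i(u-w^2/2)=(2+\mu_iq_i)\,\pa_iW,\qquad
s=W+u+w^2,\\
\pa_i(v-wW-w^3/3)=\bigl(3q_i+\mu_i(q_i^2+W)\bigr)\pa_iW.
\end{gather*}
Put $p_i=q_i-w$ and $\xi_i=c'(p_i)+\mu_ic(p_i)$, where $c=(1,p,f,g)$.
These formulae say that, at fixed $p$,
$$
\pa_jc=\frac{\pa_jW}{p_j-p}
\Bigl(\xi_j-\mu_jc-\bigl(1+\mu_j(p_j-p)\bigr)c'\Bigr).
$$
Hence $\det(c,c',\pa_jc,\xi_j)=0$, so the $R^j$-derivative of the fields
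lies in the kernel of $A(\xi_j)$. The same identity and its derivative in
$p$, taken at $p=p_i$, give
$$
\pa_j\xi_i=\frac{\pa_jW}{(q_j-q_i)^2}
\Bigl(\bigl(1+\mu_i(q_j-q_i)\bigr)\xi_j
-\bigl(1+\mu_j(q_j-q_i)\bigr)\xi_i\Bigr).
$$
This is (\ref{comm}), so we have obtained the required family of
reductions of (\ref{four}).}
\end{ex}

\section{Classification theorem}

\begin{teo}\label{main}
Let a system {\rm(\ref{sys})} with $N\ge2$ components have an irreducible
dispersion relation and effective dimension $n\ge4$.

{\rm(1)} If $n\ge5$ or $N\le3$, then integrability by the method of
hydrodynamic reductions implies linear degeneracy.

{\rm(2)} If $n=4$, then the system is integrable and not linearly
degenerate if and only if it has a contact Lax pair near a generic point
$u$. Such systems exist for every $N\ge4$.
\end{teo}

Indeed, let the system be integrable and not linearly degenerate. By
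Theorems \ref{dev} and \ref{eff} we have $n=4$. By Theorem \ref{nec} the
system has a contact Lax pair, and by Theorem \ref{suf} we have $N\ge4$.
This proves (1) and the necessity in (2). The sufficiency is
Theorem \ref{suf}, and existence is shown in Example \ref{e1}. \fin

A nonsingular projective hypersurface of degree at least two is not a
cone, and the dispersion surface of a system with a contact Lax pair is
singular. So we obtain the following counterpart of Mokhov's theorem on
nonsingular brackets.

\begin{cor}
If $n\ge4$ and the dispersion relation of an integrable system defines a
nonsingular projective hypersurface, then the system is linearly
degenerate.
\end{cor}

Theorem \ref{main} divides the integrable systems of effective dimension
at least four into two disjoint classes: the linearly degenerate systems
and the systems with a contact Lax pair. We have not listed the members of
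either class, and we have not considered reducible dispersion relations.

\begin{thebibliography}{99}

\bibitem{FKK} E.V.Ferapontov, K.R.Khusnutdinova, C.Klein,
On linear degeneracy of integrable quasilinear systems in higher
dimensions, {\it Lett. Math. Phys.} {\bf 96} (2011), 5--35.

\bibitem{Ts} S.P.Tsarev,
The geometry of Hamiltonian systems of hydrodynamic type. The generalized
hodograph method, {\it Math. USSR Izv.} {\bf 37} (1991), 397--419.

\bibitem{GT} J.Gibbons, S.P.Tsarev,
Reductions of the Benney equations,
{\it Phys. Lett. A} {\bf 211} (1996), 19--24.

\bibitem{FK1} E.V.Ferapontov, K.R.Khusnutdinova,
On the integrability of $(2+1)$-dimensional quasilinear systems,
{\it Comm. Math. Phys.} {\bf 248} (2004), 187--206.

\bibitem{FK2} E.V.Ferapontov, K.R.Khusnutdinova,
Hydrodynamic reductions of multidimensional dispersionless PDEs: the test
for integrability, {\it J. Math. Phys.} {\bf 45} (2004), 2365--2377.

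\bibitem{DFKN} B.Doubrov, E.V.Ferapontov, B.Kruglikov, V.S.Novikov,
Integrable systems in four dimensions associated with six-folds in
$Gr(4,6)$, {\it Int. Math. Res. Not.} (2019).

\bibitem{FKN} E.V.Ferapontov, B.Kruglikov, V.S.Novikov,
Integrability of dispersionless Hirota-type equations and the symplectic
Monge--Amp\`ere property, {\it Int. Math. Res. Not.} (2021).

\bibitem{Se} A.Sergyeyev,
New integrable $(3+1)$-dimensional systems and contact geometry,
{\it Lett. Math. Phys.} {\bf 108} (2018), 359--376.

\bibitem{FKr} E.V.Ferapontov, B.Kruglikov,
Dispersionless integrable hierarchies and $GL(2,\mathbb{R})$ geometry,
{\it Math. Proc. Cambridge Philos. Soc.} {\bf 170} (2021).

\bibitem{Mo} O.I.Mokhov,
The classification of nonsingular multidimensional Dubrovin--Novikov
brackets, {\it Funct. Anal. Appl.} {\bf 42} (2008), 33--44;
arXiv:math/0611785.

\bibitem{OS} A.V.Odesskii, V.V.Sokolov,
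Integrable $(2+1)$-dimensional systems of hydrodynamic type,
{\it Theoret. and Math. Phys.} {\bf 163} (2010), 549--586.

\bibitem{Da} G.Darboux,
{\it Le\c{c}ons sur les syst\`emes orthogonaux et les coordonn\'ees
curvilignes}, 2nd ed., Gauthier-Villars, Paris, 1910.

\end{thebibliography}

\end{document}
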